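\documentclass[11pt,reqno,a4paper]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\Leb}{Leb}
\let\eps=\varepsilon
\newcommand{\R}{\mathbb R}
\newcommand{\PP}{\mathbb P}
\newcommand{\EE}{\mathbb E}
\newcommand{\cO}{\mathcal O}
\newcommand{\cB}{\mathcal B}
\newcommand{\cD}{\mathcal D}
\newcommand{\cF}{\mathcal F}

\begin{document}
\title[Chaotic transients at a crisis of a Lorenz attractor]{On the lifetime of chaotic transients at a crisis of a Lorenz attractor}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Lorenz flow, Transient chaos, Boundary crisis, Escape rate.}
\subjclass{Primary 37D45, 37C10, 37C40}
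\begin{abstract}
We prove that the chaotic transients created at a boundary crisis of a singular hyperbolic attractor have an asymptotically exponential lifetime. We determine the critical exponent and the constant in the law for its mean.
\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}
The equations of Lorenz \cite{Lo},
\begin{equation}\label{LS}
\begin{cases}
\dot x=10(y-x)\\
\dot y=\rho x-y-xz\\
\dot z=-\frac83z+xy,
\end{cases}
\end{equation}
have a strange attractor at $\rho=28$ \cite{Tu}. Numerically, this attractor is born at $\rho_1\approx24.06$, where the unstable separatrices of the origin fall on the stable manifolds of two periodic orbits. The bifurcation was described, on geometric models, in \cite{ABS,KY}. For $\rho$ slightly below $\rho_1$, orbits behave chaotically for a long time and then settle at an equilibrium. In 1979 Yorke and Yorke \cite{YY} proposed, on numerical and heuristic grounds, that this time is exponentially distributed and that its mean blows up like a power of $\rho_1-\rho$. Such bifurcations are now called boundary crises, and a heuristic theory of their exponents was given in \cite{GOY}. The Lorenz crisis was studied again numerically in \cite{TLD}. Rigorous results on escape include those for a fixed hyperbolic set \cite{BoR}, for expanding maps with a fixed hole \cite{PY,BFGM}, and for a shrinking hole in an interval map \cite{KL2} or in a fixed special flow \cite{DK}. Inside the region where the attractor exists, its physical measure \cite{APPV} is known to vary continuously \cite{AS,BR,Ar}. None of these results covers the crisis of a flow, where the vector field changes, the hole is created by the dynamics, and the chaotic set reaches an equilibrium.

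\bigskip

We prove the law predicted by Yorke and Yorke for every isolated transitive singular hyperbolic set which attracts a set of positive volume and has no connection between equilibria. The dimension and the number of equilibria are arbitrary. We need no global cross-section, smooth stable foliation, linearisation or mixing. We first show that such a set can fail to be an attractor in only one way: finitely many separatrices fall on periodic orbits at the boundary of its basin. If a perturbation pushes these separatrices outwards by distances $d_i$, then the lifetime is asymptotically exponential with rate $\sum_i c_id_i^{\gamma_i}$. Here $\gamma_i$ is a ratio of eigenvalues at an equilibrium, and $c_i>0$ is expressed through the physical measure. We also verify the assumptions for two polynomial systems, the Shimizu--Morioka system and the extended Lorenz model. For \eqref{LS} itself at $\rho_1$ we do not verify them (see Remark \ref{classical}).

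\bigskip

Section \ref{setup} contains the assumptions and the statements of Theorems \ref{main} and \ref{explicit}. The proofs are in Section \ref{pf}.

\section{Setup and statement of the main results}\label{setup}
\subsection{Singular hyperbolic sets with a basin of positive volume}
Vector fields on $\R^N$, $N\ge3$, are of class $C^3$ and are compared in the $C^3$ topology. Only a bounded region matters, so we take them compactly supported. The flows of $X$ and $X_0$ are $\phi^t$ and $\phi_0^t$. Let $\Lambda$ be a compact invariant set of $X_0$, and let $U\supset\Lambda$ be bounded and open. We assume the following.
\begin{itemize}
\item[a)] $\Lambda$ is singular hyperbolic \cite{MPP}: its equilibria are hyperbolic, and it has a continuous invariant dominated splitting $E^s\oplus E^{cu}$ with $\dim E^{cu}=2$, such that $E^s$ is exponentially contracted and area in $E^{cu}$ is exponentially expanded.
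\item[b)] $\Lambda$ is the $\omega$-limit set of one of its points, and it is the maximal invariant set in $\overline U$.
\item[c)] The set $\Lambda^+=\{p:\phi_0^tp\in U\text{ for all }t\ge0\}$ has positive volume.
\item[d)] No regular orbit in $\Lambda$ tends to an equilibrium in both time directions.
\end{itemize}
We do not assume that $\Lambda$ is Lyapunov stable. By b), orbits in $\Lambda^+$ converge to $\Lambda$. By a) and c), $\Lambda$ is not a single equilibrium or periodic orbit.

We shall use the Butler--McGehee lemma: a limit set which properly contains a hyperbolic equilibrium or periodic orbit contains further points of both its stable and its unstable manifold. Note also that $X_0\in E^{cu}$ on $\Lambda$, since the $E^s$ component of $X_0$ is invariant and bounded. Thus, for each equilibrium $O\in\Lambda$, the set $\Lambda\cap W^s(O)$ contains regular orbits, and they are tangent to $E^{cu}_O$. So the eigenvalues in $E^{cu}_O$ are $\lambda_u>0$ and $-\lambda_s<0$, with
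$$\gamma:=\lambda_u/\lambda_s>1,$$
and the other eigenvalues have real part less than $-\lambda_s$. The two orbits in $W^u(O)\setminus\{O\}$ are the \emph{separatrices} of $O$.

\subsection{Boundary orbits}
A periodic orbit $\Gamma\subset\Lambda$ is a \emph{boundary orbit} if $W^u(\Gamma)\not\subset\Lambda$.

\begin{proposition}\label{structure} Assume a)--d).
\begin{itemize}
\item[1)] There are finitely many boundary orbits. For each of them, $W^u(\Gamma)\setminus\Gamma$ has two components. One lies in $\Lambda$ and the other, the outer branch, is disjoint from $\Lambda$. The set $(\Lambda\cap W^s(\Gamma))\setminus\Gamma$ is a non-empty union of separatrices.
\item[2)] A point whose backward orbit stays in $\overline U$ lies in $\Lambda$ or in an outer branch.
\item[3)] There is an ergodic invariant probability measure $\mu$ on $\Lambda$ for which Lebesgue almost every point of $\Lambda^+$ is generic.
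\end{itemize}
\end{proposition}

\subsection{Perturbations}
Let $\sigma_1,\dots,\sigma_k$ be the separatrices that converge to boundary orbits, and let $O_i$ be the equilibrium from which $\sigma_i$ issues. A crisis is the case $k\ge1$. Fix $q_i\in\sigma_i$ and a sufficiently small cross-section $\Sigma_i$ through $q_i$.

For $X$ near $X_0$, choose a $C^2$ submersion $g_i:\Sigma_i\to\R$, depending continuously on $X$, whose zero set is the continuation of the piece of $W^s(\Gamma)$ through $q_i$. We take $g_i$ positive on the side of the outer branch. The \emph{splitting} $d_i(X)$ is the value of $g_i$ where the continuation of $\sigma_i$ first meets $\Sigma_i$. Thus $d_i(X_0)=0$. Let $\gamma_i(X)$ be the ratio $\lambda_u/\lambda_s$ at the continuation of $O_i$. The \emph{lifetime} of a point is
$$\tau(p)=\inf\{t\ge0:\phi^tp\notin U\}.$$
Finally, $\mu_i$ denotes the flux of $\mu$ through $\Sigma_i$, so that $\mu=\mu_i\times dt$ in a flow box.

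\subsection{Statement of the main results}
\begin{theorem}\label{main}
Assume a)--d). For $X=X_0$ the limits
\begin{equation}\label{ci}
c_i=\lim_{a\downarrow0}a^{-\gamma_i}\mu_i\{g_i\ge-a\}
\end{equation}
exist in $(0,\infty)$. Put
$$\kappa_i(X)=c_i\max\{d_i(X),0\}^{\gamma_i(X)},\qquad\kappa=\kappa_1+\dots+\kappa_k.$$
There is an open set $\cB\subset\Lambda^+$, of full volume in $\Lambda^+$, such that the following holds for every probability measure $m$ with a continuous density compactly supported in $\cB$.
\begin{itemize}
\item[1)] Given $\delta\in(0,1)$, for all $X$ close enough to $X_0$ and all $t\ge0$,
$$(1-\delta)e^{-(1+\delta)\kappa t}\le m(\tau>t)\le(1+\delta)e^{-(1-\delta)\kappa t}.$$
\item[2)] If moreover $\kappa>0$, then the probability that $\Sigma_i$ is the last of $\Sigma_1,\dots,\Sigma_k$ crossed before time $\tau$ lies between $(1-\delta)\kappa_i/\kappa$ and $(1+\delta)\kappa_i/\kappa$.
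\item[3)] For every continuous $\varphi:\R^N\to\R$, as $X\to X_0$ and $t\to\infty$ in any manner,
$$\int\Big|\frac1{t\wedge\tau}\int_0^{t\wedge\tau}\varphi\circ\phi^s\,ds-\int\varphi\,d\mu\Big|\,dm\to0.$$
\end{itemize}
\end{theorem}

In particular, if $X\to X_0$ with $\kappa>0$, then $\kappa\tau$ converges to the standard exponential law with all its moments, and $\int\tau\,dm\sim1/\kappa$. By $L^1$ approximation, the convergence in law holds for every absolutely continuous probability measure on $\Lambda^+$.

\begin{theorem}\label{explicit}
Consider the Shimizu--Morioka system
$$\dot x=y,\qquad\dot y=x-a_1y-xz,\qquad\dot z=-a_2z+x^2,$$
or, for a fixed small $a_3>0$, the extended Lorenz model
$$\dot x=y,\qquad\dot y=x-a_1y-xz-x^3,\qquad\dot z=-a_2z+a_3x^2.$$
For every $\gamma>1$ close enough to $1$ there is a parameter $(a_1,a_2)$ at which a)--d) hold for some $\Lambda$ and $U$, with $k=2$ and $\gamma_1=\gamma_2=\gamma$. It is a limit of parameters with the same $\gamma$ and with $d_1=d_2=d>0$. Along these, the mean lifetime is asymptotic to a positive constant times $d^{-\gamma}$.
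\end{theorem}

\begin{remark}\label{classical}
If \eqref{LS} satisfies a)--d) at $\rho_1$ and the separatrices split with non-zero speed, as the numerical picture indicates, then its mean lifetime is asymptotic to $C(\rho_1-\rho)^{-\gamma}$ with
$$\gamma=\tfrac3{16}\big(\sqrt{81+40\rho_1}-11\big)\approx3.99.$$
Checking these assumptions would presumably need a computer-assisted proof like that of \cite{Tu}.
\end{remark}

\begin{remark}
Formula \eqref{ci} confirms the heuristic principle of \cite{GOY}: the escape rate is the flux of the unperturbed measure through the part of the attractor that has crossed the basin boundary. The use of a Lasota--Yorke inequality that is uniform in the perturbation follows \cite{KL1}, and it was applied to one-dimensional quotients of Lorenz flows in \cite{BR}. Convergence of densities in $L^1$ is not enough here, since a hole of width $d^\gamma$ is much smaller than the perturbation. We therefore prove an inequality, directly for the flow, which makes densities equicontinuous across $W^s(O)$. We also borrow the integration by parts criterion for H\"older densities \cite{Sh}, the density point argument of \cite{ABV}, and the limit construction of \cite{PS}. Lemma \ref{saturation} adapts the classical proof that invariant densities of piecewise expanding interval maps are supported on finitely many intervals \cite{BG}.
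\end{remark}

\section{Proofs}\label{pf}
Throughout, $X$ is close to $X_0$. The positive constants $C,c$, and those implied by $\asymp$, do not depend on $X$ or on time.

\subsection{Preliminaries}
\subsubsection{Cones and stable leaves}
Extend $E^{cu}$ continuously to a neighbourhood of $\Lambda$. Call a plane at $p$ \emph{central} if it is within $\eta_0$ of $E^{cu}_p$. By a), if $\eta_0$ is small there are $C_0,\lambda>0$ with the following property. For every $\eta>0$ there is an open neighbourhood $V$ of $\Lambda$, with $\overline V\subset U$, such that for $X$ near $X_0$, for orbit segments of length $t$ in $V$, and for central planes $E,E'$ at the initial point,
\begin{equation}\label{cones}
\begin{gathered}
|\det D\phi^t|_E|\ge C_0^{-1}e^{\lambda t},\qquad
\dist(D\phi^tE,D\phi^tE')\le C_0e^{-\lambda t}\dist(E,E'),\\
\dist(D\phi^tE,E^{cu})\le\eta+C_0e^{-\lambda t}\dist(E,E^{cu}).
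\end{gathered}
\end{equation}
A plane within $3\eta$ of $E^{cu}$ is called \emph{narrow}. We fix $\eta\ll\eta_0$ below.

Let $V'\subset V$ be a compact neighbourhood of $\Lambda$. By b), there is $t_0$ such that a point whose orbit is in $\overline U$ for $|t|\le t_0$ lies in $V'$. Choose an open neighbourhood $V_0$ of $\Lambda$ whose points stay in $U$ for $|t|\le t_0$. Then
\begin{equation}\label{isol}
\text{an orbit segment in $\overline U$ with both ends in $V_0$ lies in $V'$.}
\end{equation}

For $X_0$ we use the stable manifold theorem and absolute continuity, in the following form (see \cite[Chapters 7 and 8]{BP}). Through each $p\in\Lambda^+\cap V_0$ there is a local strong stable leaf $W^{ss}_{loc}(p)\subset\Lambda^+$. These are $C^1$ discs of dimension $N-2$ and of fixed size. They form an invariant lamination, continuous in the $C^1$ topology and exponentially contracted, and they are tangent to $E^s$ at points of $\Lambda$. A \emph{central disc} is an open $C^1$ two-dimensional disc of regular points with central tangent planes. The holonomy between nearby central discs, along the leaves of points of $\Lambda$, is absolutely continuous, with Jacobian uniformly bounded above and below.

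Two points $p,p'\in\Lambda^+$ are \emph{equivalent} if, for some $s$, we have $\phi_0^tp'\in W^{ss}_{loc}(\phi_0^{t+s}p)$ for all large $t$. A subset of $\Lambda^+$ is \emph{saturated} if it is a union of equivalence classes.

\subsubsection{Passage near an equilibrium}
Straighten the local stable and unstable manifolds of an equilibrium $O$. This gives $C^3$ coordinates $(x,v)$, with $v=(y,z)\in\R^{N-2}\times\R$, depending continuously on $X$, in which
$$\dot x=(\lambda_u+\mathsf a)x,\qquad\dot v=\big(\operatorname{diag}(\mathsf L,-\lambda_s)+\mathsf A\big)v.$$
Here $\mathsf a,\mathsf A$ are $C^1$ and vanish at $O$, and $\langle\mathsf Ly,y\rangle\le-(\lambda_s+c)|y|^2$. Let $Q$ be the box $\{|x|,|y|,|z|\le r\}$, or the union of these boxes over all equilibria. We always take $r$ small, with $3Q\subset V_0$, and then $X$ close to $X_0$.

After multiplying $y$ by a large constant, the plane spanned by $X$ and $\partial_x$ is central wherever $|y|\le2|z|$ and $z\neq0$. We then fix $\eta$ so small that, at regular points of $Q$,
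\begin{equation}\label{narrow}
X\text{ lies in a narrow plane}\quad\Longrightarrow\quad|y|<\max\{|x|,|z|\}.
\end{equation}
This is possible because the hypothesis gives $c|y|-Cr|v|\le|\dot y|\le C\eta(|x|+|v|)$. Orbits with this property, in particular those in $\Lambda$, enter $Q$ only through the faces $z=\pm r$. The stay in $Q$ that follows is called a \emph{passage}.

\begin{lemma}\label{passage}
Let $p=(x,y,\pm r)$ with $0<|x|\le r$ and $|y|\le r$. The orbit of $p$ leaves $Q$ through $|x|=r$, at a time $T$ with $e^{-\lambda_uT}\asymp|x|$. For $0\le s\le T$ and every central plane $E$ at $p$,
\begin{equation}\label{pass}
|x_s|\asymp|x|e^{\lambda_us},\qquad|z_s|\asymp e^{-\lambda_ss},\qquad|\det D\phi^s|_E|\asymp e^{(\lambda_u-\lambda_s)s}.
\end{equation}
Suppose that the separatrix in $x>0$ lies in $\Lambda$, and let $\Sigma$ be a cross-section at a point $q\notin\operatorname{int}Q$ of it. Let $\Pi$ be the transition map to $\Sigma$ from the faces $z=\pm r$, for small $x>0$. Let $g$ be a $C^1$ function on $\Sigma$, continuous in $X$, with $dg\ne0$ on $E^{cu}_q\cap T_q\Sigma$. Then, as $(X,x)\to(X_0,0)$, uniformly in $y$, the direction of $\partial_x\Pi$ tends to $E^{cu}_q\cap T_q\Sigma$, and
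\begin{equation}\label{dulac}
\partial_x(g\circ\Pi)=(f_\pm(y)+o(1))\,x^{1/\gamma(X)-1},
\end{equation}
where $f_+$ and $f_-$ are continuous, do not vanish, and have opposite signs.
\end{lemma}
\begin{proof}
The cone $|y|\le|z|$ is forward invariant in $Q$. In it $|x|$ increases and $|z|$ decreases exponentially, so $|\phi^sp-O|\le Ce^{-c\min\{s,T-s\}}$. Let $E_O$ be the invariant plane at $O$ with eigenvalues $\lambda_u,-\lambda_s$, and let $E_s=D\phi^sE$. The flow induced on planes moves $E_O$, placed at a point $p'$, with speed $O(|p'-O|)$. Hence \eqref{cones} gives
$$\dist(E_s,E_O)\le Ce^{-\lambda s}+C\int_0^se^{-\lambda(s-s')}|\phi^{s'}p-O|\,ds'\le Ce^{-c\min\{s,T-s\}}.$$
The logarithmic derivatives of the three quantities in \eqref{pass} are therefore $\lambda_u$, $-\lambda_s$ and $\lambda_u-\lambda_s$, up to errors $O(e^{-c\min\{s,T-s\}})$. Integration gives \eqref{pass}.

Now take $E=\operatorname{span}(X,\partial_x)$ and let $(X,x,y)\to(X_0,0,y_*)$. Seen from time $0$, the orbit and its planes converge to those of $(0,y_*,\pm r)$. Seen from time $T$, the orbit converges to the separatrix, and its planes converge to $E^{cu}$ by \eqref{cones}. By dominated convergence on each half of $[0,T]$, the integrals of the errors converge. So $xe^{\lambda_uT}$ and $e^{-(\lambda_u-\lambda_s)T}|\det D\phi^T|_E|$ have positive limits which depend only on $y_*$ and the face. Since the flow carries $X\wedge\partial_x$ to $X\wedge\partial_x\Pi$, this proves \eqref{dulac}. Uniformity and continuity follow because the convergence holds along all sequences. The signs are opposite because $X\wedge\partial_x$ induces opposite orientations of $E_O$ on the two faces.
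\end{proof}

\subsection{A uniform Lasota--Yorke inequality}
An affine segment $\xi:[-1,1]\to V_0$ is \emph{admissible} if at each of its points $X_0$ and $\xi'$ span a plane within $\eta/C_0$ of $E^{cu}$. Fix a compact family $\cF$ of admissible segments, and take $r$ so small that they miss $3Q$. Constants may depend on $\cF$ and $r$, but not on $\xi\in\cF$.

Give $(-1,1)$ the probability measure $\PP=\frac{15}{16}(1-u^2)^2du$, with expectation $\EE$. Write $\tau$ for $\tau(\xi(u))$, and set
$$p_t=\phi^t\xi(u),\qquad E_t=\operatorname{span}(X(p_t),\partial_up_t),\qquad J_t=|X(p_t)\wedge\partial_up_t|.$$
As long as the orbit stays in $V$, the plane $E_t$ is narrow and $J_t\ge ce^{\lambda(t-s)}J_s$ for $s\le t$. Define
$$\Delta_t=1+\int_0^t\frac{J_s\,ds}{|X(p_s)|^2},\qquad R_t=\Delta_t+\int_0^t\Delta_s\,ds,\qquad w_t=\frac{R_t+(1-u^2)^{-1}}{J_t}.$$
The number $1/w_t$ measures the scale on which the image of the segment is regular.

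\begin{lemma}\label{distortion}
If $p_s\in V$ for $0\le s\le t$, then
$$|\partial_up_t|\le C|X(p_t)|\Delta_t,\quad|\partial_uE_t|\le C\Delta_t,\quad|\partial_u\log J_t|+|\partial_u\log R_t|\le CR_t.$$
\end{lemma}
\begin{proof}
Write $\partial_up_t=aX+n$ with $n\perp X$, so that $|n|=J_t/|X|$. Both $\partial_up_t$ and $X(p_t)$ solve the variational equation, hence $\dot aX+\dot n=DX\,n$. Take the scalar product with $X$ and use $\langle\dot n,X\rangle=-\langle n,DX\,X\rangle$. This gives $|\dot a|\le CJ_t|X|^{-2}$, so $|a|\le C\Delta_t$. The function $J_t|X|^{-2}$ is bounded at $t=0$ and has bounded logarithmic derivative in $t$, so it is also at most $C\Delta_t$. This proves the first bound.

The derivative $\partial_uE_t$ solves the linearised equation on the Grassmannian with a forcing term $O(|\partial_up_t|)$. By \eqref{cones} the propagator of this equation is $O(e^{-\lambda(t-s)})$. As $\Delta_t$ is increasing, the second bound follows.

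Next, $\frac d{dt}\log J_t$ is the trace of the compression of $DX(p_t)$ to $E_t$. Thus $|\partial_u\log J_t|\le C+C\int_0^t\Delta_s\,ds\le CR_t$. Finally, $|\partial_u\log(J_s|X(p_s)|^{-2})|\le CR_t$ for $s\le t$, and therefore $|\partial_uR_t|\le CR_t^2$.
\end{proof}

A \emph{test box} is a flow box $B=\{\phi^{-s}p:p\in S,\ 0<s<s_0\}\subset V_0\setminus Q$, $s_0<1$, over a cross-section $S$, together with a $C^2$ function $g$ on $S$. We extend $g$ to $B$ so that it is constant along orbits. We require that the data depend continuously on $X$, and that $\|dg|_E\|\ge c$ for every narrow plane $E$ containing $X$. For small $s_0$ there are two kinds of examples:
\begin{itemize}
\item the \emph{entrance boxes}, with $S=\{z=\pm r,\ |x|,|y|<2r\}$ and $g=x$;
\item once Proposition \ref{structure} 1) is proved, $S=\Sigma_i$ and $g=g_i$. Here $\ker dg_i=E^s\oplus\R X_0$ at $q_i$, and central planes are transverse to $E^s$.
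\end{itemize}

Fix $\beta\in(1,2)$ smaller than $\gamma$ at every equilibrium, and put
\begin{gather*}
M(t)=\PP(\tau>t),\qquad Y(t)=\EE[w_t;\ \tau>t,\ p_t\in V_0\setminus Q],\\
Z(t)=\EE[w_t^\beta;\ \tau>t,\ p_t\in V_0\setminus Q].
\end{gather*}

\begin{lemma}\label{ibp}
Let $B$ be a test box and $0\le\Psi\in C^1_c(B)$. The image of the measure $\Psi(p_t)\mathbf 1_{\tau>t}\,\PP$ under $u\mapsto g(p_t)$ has a density $h_{t,\Psi}$ of bounded variation. For every interval $I$,
$$|Dh_{t,\Psi}|(I)\le C\|\Psi\|_{C^1}\,\EE[w_t;\ \tau>t,\ p_t\in\supp\Psi,\ g(p_t)\in I].$$
In particular $h_{t,\Psi}\le C\|\Psi\|_{C^1}Y(t)$.
\end{lemma}
\begin{proof}
By \eqref{isol}, the orbits involved lie in $V'$, and $\Psi(p_t)$ vanishes near every boundary point of the open set $\{\tau>t\}$ in $(-1,1)$. Since $dg(X)=0$, we have $\partial_ug(p_t)=J_tG$, where $G=dg(n/|n|)/|X|$. Here $|G|\ge c$, and $|\partial_uG|\le C\Delta_t$ by Lemma \ref{distortion}. For $F\in C^1(\R)$, integration by parts produces no boundary terms and gives
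$$\int_{\tau>t}F'(g(p_t))\Psi(p_t)(1-u^2)^2du=-\int_{\tau>t}F(g(p_t))\,\partial_u\Big(\frac{\Psi(p_t)(1-u^2)^2}{J_tG}\Big)du.$$
By Lemma \ref{distortion}, the last derivative is at most $C\|\Psi\|_{C^1}w_t(1-u^2)^2$ in modulus. This is the stated bound on the distributional derivative. The bound on $h_{t,\Psi}$ follows because it has compact support.
\end{proof}

Fix $0\le\chi\in C^1_c(0,s_0)$ with integral $1$. For a function $\psi$ on $S$, put $\hat\psi(\phi^{-s}p)=\psi(p)\chi(s)$. Each traversal of $B$ that ends at $p\in S$ contributes $\psi(p)$ to $\int\hat\psi(p_t)\,dt$. So Lemma \ref{ibp} gives, for each compact $S'\subset S$,
\begin{equation}\label{cross}
\EE\,\#\{a\in[t_1,t_2]:\ s_0\le a<\tau,\ p_a\in S',\ |g(p_a)|\le\eps\}\le C\eps\int_{(t_1-1)_+}^{t_2}Y(s)\,ds.
\end{equation}
For the entrance boxes, $a\ge s_0$ is automatic.

\begin{lemma}\label{LY}
Let $b>0$ be small, and let $\widetilde M(t)=\sup_{0\le s\le t}e^{-b(t-s)}M(s)$. Then
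$$Y(t)+Z(t)\le C\widetilde M(t).$$
Moreover, with $\bar w_t=w_t+|X(p_t)|^{-1}$,
\begin{equation}\label{tight}
\PP(\tau>t,\ p_t\in V_0,\ \bar w_t>K)\le\eps(K)\widetilde M(t),
\end{equation}
where $\eps(K)\to0$ as $K\to\infty$, independently of $X$, $\xi$ and $t$.
\end{lemma}
\begin{proof}
Suppose that $\tau>t$ and $p_t\in V_0\setminus Q$. By \eqref{isol} the orbit has stayed in $V'$. We have
$$R_t=1+t+\int_0^t(1+t-s)J_s|X(p_s)|^{-2}ds.$$
Outside $Q$ we have $|X|\ge c$, so the times spent there contribute at most $C$ to $R_t/J_t$. During a passage $[a,a+T]$ we have $|X|^2\ge c|xz|$, and \eqref{pass} gives
$$J_s|X(p_s)|^{-2}\le CJ_ae^{\lambda_uT}\le CJ_{a+T}e^{\lambda_sT}.$$
This passage therefore contributes at most $C(1+T)^2e^{\lambda_sT}e^{-\lambda(t-a-T)/2}$ to $R_t/J_t$. The exit times $a+T$ are $s_0$-separated, so the last factors have bounded sum. By H\"older's inequality,
$$w_t^\beta\le C+Ce^{-\lambda t}(1-u^2)^{-\beta}+C\sum_{\text{passages}}(1+T)^4e^{\beta\lambda_sT}e^{-\lambda(t-a-T)/2}.$$
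A passage with $T\ge j$ begins with $|x|\le Ce^{-\lambda_uj}$. Apply \eqref{cross} to the passages with $a\in[n,n+1]\cap[0,t]$ and $T\in[j,j+1]$, and sum over $j$ and $n$. Since $\beta\lambda_s<\lambda_u$, for small $b$ we obtain
\begin{equation}\label{LYineq}
Z(t)\le CM(t)+Ce^{-\lambda t}+C\int_0^te^{-2b(t-s)}Y(s)\,ds.
\end{equation}
Since $\beta>1$, we have $Y\le\eps Z+C_\eps M$ for every $\eps>0$. The quantity $\widetilde Z(t)=\sup_{s\le t}e^{-b(t-s)}Z(s)$ is finite, because $(1-u^2)w_s$ is bounded on bounded time intervals. Now \eqref{LYineq} gives $\widetilde Z\le C'_\eps\widetilde M+C\eps b^{-1}\widetilde Z$. Taking $\eps$ small proves the first claim.

For $p_t\notin Q$, \eqref{tight} follows from Markov's inequality. By \eqref{cross}, the probability that $\tau>t$ and that $t$ belongs to a passage of duration at least $j$, possibly infinite, is at most
$$C\sum_{n\le t}e^{-\lambda_u\max\{j,\,t-n-1\}}e^{b(t-n)}\widetilde M(t)\le Ce^{-cj}\widetilde M(t).$$
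Suppose instead that $t$ belongs to a shorter passage. Then, for an interval of times $s\in[t-j-1,t]$ of length $s_0$, the point $p_s$ is in an entrance box and $\bar w_t\le C_j(1+w_s)$. Markov's inequality, integrated over $s$, bounds this part of \eqref{tight} by $C'_jK^{-1}\widetilde M(t)$. Choose first $j$ and then $K$ large.
\end{proof}

\begin{lemma}\label{pieces}
For every $K$ there is $\delta_K>0$ with the following property. Suppose that $\tau(u)>t$, $p_t(u)\in V_0$ and $\bar w_t(u)\le K$. Let $I(u)$ be the interval of radius $\delta_K/J_t(u)$ about $u$. Then $I(u)\subset(-1,1)$, and the orbits from $I(u)$ stay in $V$ up to time $t$. On $I(u)$, each of $J_t$, $R_t$, $|X(p_t)|$ and the density of $\PP$ varies by a factor of at most $2$.
\end{lemma}
\begin{proof}
The radius is at most $K\delta_K\min\{1/R_t(u),1-u^2\}$. Consider the largest subinterval containing $u$ whose orbits stay in $V$ up to time $t$. On it, $1/R_t$ is $C$-Lipschitz by Lemma \ref{distortion}. So $\log R_t$, $\log J_t$, $\log|X(p_t)|$ and all $p_s$, $s\le t$, vary there by at most $CK\delta_K$. The orbit of $u$ lies in $V'$, so for small $\delta_K$ the subinterval is all of $I(u)$.
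\end{proof}

We call $\zeta(s)=p_t(u+s/J_t(u))$, $|s|\le\delta_K$, a \emph{$K$-piece}. By Lemma \ref{distortion}, the curve $\zeta$, and also $E_t$ and $\log J_t$ along it, are $CK$-Lipschitz. For small $\delta_K$ we can project $\zeta$ along the flow to a cross-section. The derivative of the projected curve is a smooth function of $\zeta$, $E_t$ and $J_t/J_t(u)$, so it is uniformly Lipschitz and bounded away from zero.

Thus the $K$-pieces are precompact in the uniform topology, and the flow sweeps each of them into a central disc of definite size. If pieces converge uniformly and $X\to X_0$, then these discs converge in $C^1$. A flow-invariant set has comparable relative measure in a piece and in its disc.

\subsection{The structure of $\Lambda$}
In this subsection $X=X_0$.

\begin{lemma}\label{zeroone}
$\Lambda$ contains a central disc. Every saturated Borel set has zero or full volume in $\Lambda^+$. If its volume is zero, then it meets every central disc in $\Lambda$ in a set of zero area.
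\end{lemma}
\begin{proof}
Let $A$ be saturated and of positive volume. Stable manifolds of equilibria are null, so almost every orbit in $A$ accumulates on a regular point of $\Lambda$. A neighbourhood of such a point is foliated by parallel admissible segments. By Fubini's theorem, $A$ meets some admissible segment $\xi$ in a set of positive length.

By \eqref{tight} and Fatou's lemma, $\liminf_n\bar w_n(u)<\infty$ for almost every $u\in\xi^{-1}A$. Take such a $u$ which is also a density point of $\xi^{-1}A$. Since $J_t(u)\to\infty$, we obtain, for some $K$, a sequence of $K$-pieces at times $t_n\to\infty$ in which the relative measure of $A$ tends to $1$. Along a subsequence their discs $\cD_n$ converge to a central disc $\cD$. Each point of $\cD$ is a limit of points whose orbits stay in $U$ for $t\ge-t_n/2$, so $\cD\subset\Lambda$.

Shrink $\cD$ slightly. The holonomy sends $\cD\setminus A$ into $\cD_n\setminus A$ with Jacobian bounded below, so $\cD\setminus A$ has zero area. The union of the local leaves through $\cD$ is open, by invariance of domain. By absolute continuity and Fubini's theorem, $A$ thus has full volume in an open subset of $\Lambda^+$ that meets $\Lambda$. If $\Lambda^+\setminus A$ also had positive volume, it would have such an open set too. By b), a forward image of one of these open sets would meet the other, which is impossible. The last assertion follows from absolute continuity and Fubini's theorem.
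\end{proof}

\begin{lemma}\label{saturation}
Let $\cD\subset\Lambda$ be any central disc, and let $\cO$ be the set of points of $\Lambda^+$ equivalent to a point of $\cD$. Then $\cO$ is open, and $\Lambda\setminus\cO$ consists of the equilibria, finitely many periodic orbits, and separatrices converging to these periodic orbits.
\end{lemma}
\begin{proof}
Openness follows from invariance of domain, applied to the leaves through $\phi_0^t\cD$. No equilibrium is in $\cO$, since its strong stable manifold contains no regular point of $\Lambda$.

Let $\Lambda'=\Lambda\setminus\operatorname{int}Q$. For $p\in\Lambda'$, let $E^{cs}_p=E^s_p\oplus\R X_0(p)$, and let $\mathsf n_p$ be a unit vector in $E^{cu}_p$ orthogonal to $X_0(p)$. Flowing the local strong stable leaves for a short time gives the local weak stable leaves. In a small ball about $p$ these are graphs of small slope over $E^{cs}_p$. They vary continuously, and any two are equal or disjoint. The intermediate value theorem gives the following principle, for some $\delta_0>0$.
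\begin{itemize}
\item[(S)] Let two $C^1$ arcs issue from $p\in\Lambda'$ to the same side of $E^{cs}_p$, with tangents uniformly transverse to $E^{cs}_p$. If the first lies in $\cO$ up to length $l\le\delta_0$, then the second lies in $\cO$ up to length $cl$. The point $p$ itself is excluded in both cases.
\end{itemize}
For $p\in\Lambda'\cap\cO$, let $\ell(p)$ be the length of the component of $p$ in $\cO\cap\{p+s\mathsf n_p:|s|<\delta_0\}$.

\emph{Step 1: growth of $\ell$.} Let $p,\phi_0^tp\in\Lambda'\cap\cO$ with $0\le t\le t_1$. The derivative of the Poincar\'e map between the normal hyperplanes at these points sends $\mathsf n_p$ to a multiple of $\mathsf n_{\phi_0^tp}$ of length at least $ce^{\lambda t}$. By (S),
\begin{equation}\label{grow1}
\ell(\phi_0^tp)\ge\min\{ce^{\lambda t}\ell(p),\ \delta(t_1)\},
\end{equation}
where $\delta(t_1)>0$ and $c$ does not depend on $t_1$. We claim that a passage of duration $T$ from $p\in\Lambda'\cap\cO$ to $p'$ satisfies
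\begin{equation}\label{grow2}
\ell(p')\ge c\min\{e^{\lambda T}\ell(p),\ \ell(p)^{1/\gamma}\}.
\end{equation}
For bounded $T$ this follows from \eqref{grow1}. So let $p=(x_0,y_0,\pm r)$ with, say, $x_0>0$ small. Since $\Lambda$ is closed, we may assume that the separatrix in $x>0$ lies in $\Lambda$. Let $q$ be its exit point from $Q$. By Lemma \ref{passage}, the transition map to the exit face gives an arc $x\mapsto\Pi(x,y_0)$ issuing from $q$. It is uniformly transverse to the weak stable leaves and has speed $\asymp x^{1/\gamma-1}$. By (S), the points $(x,y_0,\pm r)$ are in $\cO$ for $x$ in an interval $I\ni x_0$ of length $l=c\,\ell(p)$.

If $I\subset(0,\infty)$, then its image has length at least $cl(x_0+l)^{1/\gamma-1}$. As $x_0^{1/\gamma-1}\asymp e^{(\lambda_u-\lambda_s)T}\ge ce^{\lambda T}$, (S) gives \eqref{grow2}.

Otherwise $\Pi((0,x_0],y_0)\subset\cO$. By (S), $\cO$ then contains an open straight segment issuing from $q$, in the direction $\pm\mathsf n_q$ on the side of this arc. There are only finitely many choices of $q$ and of the side, so this segment can be taken of length bounded below independently of $p$. By (S) again, $\cO$ contains an initial part of the arc $\Pi(\cdot,y_0)$ which includes $p'$ and has length bounded below. So $\ell(p')\ge c$, and \eqref{grow2} holds.

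Fix $t_1$ large. For $p\in\Lambda'\cap\cO$, let $t$ be the first time not less than $t_1$ at which $\phi_0^tp\in\Lambda'$, if there is one. We apply \eqref{grow1}, followed by \eqref{grow2} if $\phi_0^{t_1}p\in\operatorname{int}Q$. Since $\gamma>1$, we get $\ell(\phi_0^tp)\ge\min\{2\ell(p),\delta_1\}$ for a constant $\delta_1>0$. The dense orbit in b) meets $\cO$, so it lies in $\cO$. Iterate the last inequality along it, and use \eqref{grow1} for the intermediate times. We obtain a dense forward orbit $\Lambda_*\subset\Lambda\cap\cO$ with $\ell\ge\delta_2>0$ on $\Lambda_*\cap\Lambda'$.

\emph{Step 2: the complement of $\cO$.} For $p\in\Lambda\setminus(\cO\cup Q)$, use Step 1 to choose the sign of $\mathsf n_p$ so that the segment $[p,p+\frac12\delta_2\mathsf n_p]$ is a limit of segments in $\cO$. If two such pairs $(p,\mathsf n_p)$ and $(p',\mathsf n_{p'})$ are close enough, then $p$ and $p'$ lie on the same local weak stable leaf. Otherwise the leaf of one of the two points would cross the interior of the segment of the other transversally. It would then meet $\cO$, which is saturated, and this is a contradiction. By compactness, $\Lambda\setminus\cO$ contains only finitely many periodic orbits.

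Suppose that the orbit of $p\in\Lambda\setminus\cO$ is outside $Q$ along an unbounded sequence of times. Along a subsequence the corresponding pairs converge. For times $t<t'$ in this subsequence with $t'-t$ large, a flow map of time close to $t'-t$ contracts $W^{ss}_{loc}(\phi_0^tp)$ into itself. Hence $\omega(p)$ is a periodic orbit, and $\dist(\phi_0^{t'}p,\omega(p))\le Ce^{-c(t'-t)}$. If the sequence tends to $-\infty$, we fix $t'$ and let $t\to-\infty$ to see that $p$ is periodic. So a regular non-periodic orbit in $\Lambda\setminus\cO$ is a separatrix. By d) it is outside $Q$ at arbitrarily large times, and therefore it converges to a periodic orbit.
\end{proof}

From now on, $\cB$ is the set $\cO$ of one fixed central disc in $\Lambda$. It has full volume in $\Lambda^+$ by Lemma \ref{zeroone}. By Lemma \ref{saturation} and d), for every choice of the disc and every equilibrium $O$,
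\begin{equation}\label{WsO}
\emptyset\ne(\Lambda\cap W^s(O))\setminus\{O\}\subset\cO.
\end{equation}

\begin{proof}[Proof of Proposition \ref{structure} 1) and 2)]
A point of $\cB$ whose backward orbit stays in $\overline U$ belongs to $\Lambda$. So boundary orbits are disjoint from $\cB$, and so are their stable manifolds. Lemma \ref{saturation} and the Butler--McGehee lemma give the first and the last assertions of 1).

Let $\Gamma$ be a boundary orbit and $p\in\Gamma\setminus Q$. The orbit $\Lambda_*$ accumulates on $p$ from at least one side of the weak stable leaf of $p$. Consider such a side. The segments in $\cB$ of length $\delta_2$ through these points of $\Lambda_*$ cannot cross the leaf of $p$. Their weak stable leaves therefore cover the part of $W^u_{loc}(\Gamma)$ near $p$ on that side. So the corresponding component of $W^u(\Gamma)\setminus\Gamma$ lies in $\Lambda$. Conversely, if a component meets $\Lambda$, then $\Lambda$, and hence $\Lambda_*$, accumulates on $p$ from its side. This proves 1).

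By \eqref{WsO}, all points near some regular point of $\Lambda\cap W^s(O)$ belong to $\Lambda^+$. Their orbits accumulate on both separatrices of $O$, which therefore lie in $\Lambda$. Now let the backward orbit of $p$ stay in $\overline U$, so that $\alpha(p)\subset\Lambda$. If $\alpha(p)$ meets $\cB$, then $p\in\Lambda$. Otherwise we use Lemma \ref{saturation}. If $\alpha(p)$ contains a periodic orbit $\Gamma$, then $\alpha(p)=\Gamma$ by the Butler--McGehee lemma, since $\Lambda\setminus\cB$ contains no point of $W^u(\Gamma)\setminus\Gamma$. If not, then $\alpha(p)$ contains no separatrix either, so it is an equilibrium. In both cases 2) follows.
\end{proof}

\subsection{Escape through the holes}
From now on, the segments of $\cF$ lie in $\cB$.

\subsubsection{Locating the holes}
For each $i$, choose the signs of $x$ and $z$ at $O_i$ so that $\sigma_i$ leaves along $x>0$ and $f_+<0$ in \eqref{dulac} for $g=g_i$. Let $\Pi_i$ be the transition map to $\Sigma_i$, defined for $0<x\le x_1$ with $x_1$ small and fixed. Integrating \eqref{dulac} shows that $g_i\circ\Pi_i>d_i$ on the face $z=-r$. On the face $z=r$, the set where $g_i\circ\Pi_i\ge d_i-a$ is
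\begin{equation}\label{hole}
H_i(a)=\{0<x\le a^{\gamma_i}(\alpha_i(y)+o(1)),\ |y|\le r\}\quad\text{as }(X,a)\to(X_0,0^+).
\end{equation}
Here $\alpha_i=(\gamma_i|f_+|)^{-\gamma_i}$, evaluated at $X_0$, is continuous and positive. The \emph{hole} $H_i$ is $H_i(d_i)$ if $d_i>0$, and it is empty otherwise. Put $\eps_i=\max\{d_i,0\}^{\gamma_i}$.

\begin{lemma}\label{route}
Let $r$ be small and $X$ close to $X_0$.
\begin{itemize}
\item[1)] If $p\in\Sigma_i$ and $g_i(p)\ge0$, then $\tau(p)\le C(1+|\log g_i(p)|)$, and during $(0,\tau(p))$ the orbit meets neither $Q$ nor any $\Sigma_j$.
\item[2)] An orbit which starts on a segment of $\cF$ and leaves $U$ meets a hole before it leaves.
\end{itemize}
\end{lemma}
\begin{proof}
Let $\Gamma=\omega(q_i)$. Every orbit in the outer branch of $\Gamma$ leaves $\overline U$, by b). By compactness, those starting in a fundamental domain do so in bounded time. The orbit in 1) follows $\sigma_i$ to a neighbourhood of $\Gamma$ and stays there for a time $O(1+|\log g_i(p)|)$, which is infinite if $g_i(p)=0$. It then follows the outer branch out of $U$. The compact set that it follows contains no equilibrium and, apart from its initial point, no $q_j$. Since the sections are small, 1) follows.

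Applying 1) to $X_0$, we see that
\begin{equation}\label{side}
\cB\text{ contains no point of }\{x=0,\ |y|\le r,\ z=-r\}\text{ at }O_i,
\end{equation}
because nearby points with $x>0$ leave $U$.

Suppose that 2) fails for $X_n\to X_0$ and initial points $p^n\to p\in\cB$. The exit times tend to infinity. By Proposition \ref{structure} 2), a subsequence of the exit points converges to a point on the outer branch of a boundary orbit $\Gamma$. Fix a small closed tubular neighbourhood $\mathcal N$ of $\Gamma$. Before it exits, the $n$-th orbit stays in $\mathcal N$, on the outer side of the local stable manifold, for a time tending to infinity. Let $s_n\ge0$ be the beginning of this stay.

Since $p\notin W^s(\Gamma)$, we have $s_n\to\infty$. So the points at time $s_n$ accumulate on $\Lambda\cap W^s(\Gamma)\cap\partial\mathcal N$, and we may assume that they converge to a point of some $\sigma_i$. Going backwards, the orbit crossed $\Sigma_i$ with $g_i>0$, after a passage at $O_i$ whose duration tends to infinity. The entrance points of these passages accumulate on a point of $\{x=0,\ z=\pm r\}$. This point is on the orbit of $p$ if the entrance times are bounded, and in $\Lambda$ otherwise. In both cases it is in $\cB$, by \eqref{WsO} in the second. By \eqref{side}, the entrance points lie on $z=r$ for large $n$. Thus they lie in $H_i$, a contradiction.
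\end{proof}

Let $\theta$ be the first time at which $p_t$ is in a hole, and let $P(t)=\PP(\theta>t)$. By Lemma \ref{route}, $\theta\le\tau$, and there is at most one visit to a hole before time $\tau$.

\begin{lemma}\label{compare}
As $X\to X_0$, uniformly in $t$ and $\xi$, we have $M(t)=(1+o(1))P(t)$. Moreover $\widetilde M(t)\le CP(t)$ and $P(t)-P(t+1)\le CP(t)\sum_i\eps_i$.
\end{lemma}
\begin{proof}
By \eqref{cross}, \eqref{hole} and Lemma \ref{LY},
\begin{equation}\label{loss}
P(t)-P(t+1)\le C\widetilde M(t)\textstyle\sum_i\eps_i.
\end{equation}
Let $j$ be large, and suppose that $\theta\le t-j$ and $\tau>t$. There are two possibilities. The passage starting at time $\theta$ may last at least $(t-\theta)/2-C$, and then it begins with $|x|\le Ce^{-c(t-\theta)}$. Otherwise the orbit crosses some $\Sigma_i$ at a time $\theta'\le t-j/2$, and $|g_i|\le Ce^{-c(t-\theta')}$ there by Lemma \ref{route} 1). We may take $b<c/2$. Summing \eqref{cross} over unit intervals of $\theta$ and of $\theta'$, we see that both events have probability at most $Ce^{-cj/4}\widetilde M(t)$. Together with \eqref{loss},
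$$0\le M(t)-P(t)\le C\big(je^{bj}\textstyle\sum_i\eps_i+e^{-cj/4}\big)\widetilde M(t).$$
As $j$ is arbitrary, $M-P=o(1)\widetilde M$. Hence $\widetilde M\le2\widetilde P$, where $\widetilde P(t)=\sup_{s\le t}e^{-b(t-s)}P(s)$.

We show by induction that $P(n+1)\ge e^{-b}P(n)$. If this holds for all smaller indices, then $\widetilde P(n)\le e^bP(n)$, and \eqref{loss} gives $P(n+1)\ge(1-o(1))P(n)$, as required. It follows that $\widetilde P\le e^{2b}P$, which proves all the assertions.
\end{proof}

\subsubsection{Statistical stability of the surviving mass}
Consider any sequences $X_n\to X_0$, $\xi_n\in\cF$, $t_n\ge0$ and $L_n\to\infty$ such that $L_n\sum_i\eps_i(X_n)\to0$. Using $X_n$ and $\xi_n$, define
$$\pi_n=\frac1{L_nP(t_n)}\int_{t_n}^{t_n+L_n}\PP(p_t\in\cdot\,,\ \tau>t)\,dt.$$

\begin{lemma}\label{limit}
Proposition \ref{structure} 3) holds, and $\pi_n\to\mu$ weakly.
\end{lemma}
\begin{proof}
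By Lemma \ref{compare}, $M(t)/P(t_n)\to1$ uniformly on $[t_n,t_n+L_n]$. So every weak limit $\pi$ of $\pi_n$ is a $\phi_0$-invariant probability measure on $\overline U$, and hence on $\Lambda$. In particular $\pi_n(V_0)\to1$.

Let $\pi_n^K$ be the part of $\pi_n$ that comes from the event $\{p_t\in V_0,\ \bar w_t\le K\}$. By \eqref{tight}, its mass is at least $1-C\eps(K)-o(1)$. For each $t$, cover the corresponding set of $u$ by intervals $I(u)$ from Lemma \ref{pieces}, with multiplicity at most two. Give the piece of $I(u)$ the weight $\PP(I(u))\,dt/(L_nP(t_n))$. (To avoid measurability questions, the integral over $t$ may be replaced by a fine Riemann sum.) This defines a measure $\Theta_n$ on $K$-pieces such that
$$\pi_n^K\le2\int\Leb_\zeta\,d\Theta_n(\zeta)\le8\pi_n,$$
where $\Leb_\zeta$ is the image of normalised Lebesgue measure under $\zeta$. By precompactness we can pass to the limit along a subsequence:
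\begin{equation}\label{sandwich}
\pi^K\le2\int\Leb_\zeta\,d\Theta(\zeta)\le8\pi,\qquad\pi^K\le\pi,\qquad\pi^K(\Lambda)\ge1-C\eps(K).
\end{equation}
Thus the curves in $\supp\Theta$ lie in $\Lambda$, and they sweep central discs. By Lemma \ref{zeroone}, a saturated set of zero volume is $\pi^K$-null for every $K$, and so it is $\pi$-null.

The upper and lower time averages of a continuous function $\varphi$ are constant on equivalence classes. By Lemma \ref{zeroone}, each of them is constant outside a saturated set of zero volume, and hence $\pi$-almost everywhere. By Birkhoff's theorem both constants equal $\int\varphi\,d\pi$. So $\pi$ is ergodic, and almost every point of $\Lambda^+$ is generic for it. This determines $\pi$ uniquely, and we call it $\mu$. At least one such limit exists: take $X_n=X_0$ and any admissible segment in $\cB$.
\end{proof}

\subsubsection{The flux through a hole}
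\begin{lemma}\label{flux}
The limit \eqref{ci} exists in $(0,\infty)$. If $d_i(X_n)>0$ for all $n$, then
$$\frac{\PP(t_n<\theta\le t_n+L_n,\ p_\theta\in H_i)}{\eps_i(X_n)L_nP(t_n)}\to c_i.$$
\end{lemma}
\begin{proof}
We work in the entrance box $B$ over $S=\{z=r,\ |x|,|y|<2r\}$ at $O_i$. Let $0\le\psi\in C^1_c(S)$. Apply Lemma \ref{ibp} to $\hat\psi$ and to a function which equals $1$ on $\supp\hat\psi$. With H\"older's inequality and Lemmas \ref{LY} and \ref{compare}, this gives $h_{t,\hat\psi}\le C_\psi P(t)$ and
$$|Dh_{t,\hat\psi}|(I)\le C_\psi Z(t)^{1/\beta}\big(|I|\,Y(t)\big)^{1-1/\beta}\le C_\psi P(t)|I|^{1-1/\beta}.$$
So the densities of $g_*(\hat\psi\pi_n)$ are uniformly bounded and uniformly H\"older. By Lemma \ref{limit} they converge \emph{uniformly} to a density $h_\psi$ of $g_*(\hat\psi\mu)$. The positive functional $\psi\mapsto h_\psi(0)$ is given by a measure $\omega$, carried by the compact set $\Lambda\cap S\cap\{x=0\}$.

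Take a fine partition of unity $(\psi_l)$ near $\{x=0,\ |y|\le r\}$. By \eqref{narrow}, the crossings with small $|x|$ have $|y|<r$. By \eqref{hole}, for crossings in $\supp\psi_l$ the set $H_i(a)$ lies between two strips $\{0<x\le a^{\gamma_i}(\alpha_i(y_l)\pm\eps)\}$, where $\eps$ is small when the partition is fine. The uniform convergence of the densities then gives, for every sequence $a_n\downarrow0$,
\begin{equation}\label{fluxlim}
a_n^{-\gamma_i(X_n)}\int\widehat{\mathbf 1_{H_i(a_n)}}\,d\pi_n\to\int\alpha_i\,d\omega.
\end{equation}
Take $a_n=d_i(X_n)$. The integral on the left, multiplied by $L_nP(t_n)$, is the expected number of visits to $H_i$ before time $\tau$ in $(t_n,t_n+L_n]$, except for the visits within time $s_0$ of the endpoints. By \eqref{cross} these contribute $O(\eps_iP(t_n))$, which is negligible as $L_n\to\infty$. This proves the second assertion with $\int\alpha_i\,d\omega$ in place of $c_i$.

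The proof of \eqref{fluxlim} also applies to $X_0$ and $\mu$. Hence the flux of $\mu$ through $H_i(a)$ is $(\int\alpha_i\,d\omega+o(1))a^{\gamma_i}$. By Lemma \ref{route} 1) and Proposition \ref{structure} 1), $\Lambda\cap\{g_i\ge0\}=\{q_i\}$. So, for small $a$, the set $\Lambda\cap\{g_i\ge-a\}$ is close to $q_i$, and it is the union of $\{q_i\}$ and $\Pi_i(\Lambda\cap H_i(a))$. The map $\Pi_i$ preserves flux, and $\mu_i\{q_i\}=0$ since $q_i$ is not recurrent. Thus the limit \eqref{ci} exists and equals $\int\alpha_i\,d\omega$.

It remains to show that $\omega\ne0$. Choose $K$ with $\Theta\ne0$ in \eqref{sandwich}, and take $\zeta\in\supp\Theta$. By \eqref{WsO}, applied to the disc swept by $\zeta$, some interior point $\zeta(s_*)$ lies in $W^s(O_i)$. By \eqref{WsO} and \eqref{side}, its orbit crosses $S$ at $x=0$. So there are $t_*\in\R$ and $\psi$ such that $\hat\psi>0$ and $g=0$ at $\phi_0^{t_*}\zeta(s_*)$. A central disc is transverse to $W^s(O_i)$, hence $g\circ\phi_0^{t_*}\circ\zeta$ changes sign at $s_*$. For all $\zeta'\in\supp\Theta$ near $\zeta$, the functions $g\circ\phi_0^{t_*}\circ\zeta'$ also change sign near $s_*$, and they are uniformly Lipschitz. By \eqref{sandwich} and the invariance of $\mu$, we get $\int_{|g|<\eps}\hat\psi\,d\mu\ge c\eps$ for all small $\eps$. Therefore $h_\psi(0)>0$.
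\end{proof}

\subsection{Proof of Theorem \ref{main}}
We first prove 1)--3) for the measures $\xi_*\PP$, uniformly in $\xi\in\cF$. Given $\delta>0$, Lemma \ref{flux} yields $L$ and a neighbourhood of $X_0$ in which, for all $t$, $\xi$ and $i$,
\begin{equation}\label{step}
(1-\delta)\kappa_iLP(t)\le\PP(t<\theta\le t+L,\ p_\theta\in H_i)\le(1+\delta)\kappa_iLP(t).
\end{equation}
Indeed, all three terms vanish if $d_i\le0$. If the claim failed, we could choose counterexamples with $L_n=n$ and with $X_n$ so close to $X_0$ that $n\sum_i\eps_i(X_n)\to0$, contradicting the lemma.

Summing \eqref{step} over $i$ shows that $P(t+L)/P(t)$ lies between $1-(1+\delta)\kappa L$ and $1-(1-\delta)\kappa L$. Since $\kappa L\to0$ as $X\to X_0$,
$$e^{-(1+2\delta)\kappa(t+L)}\le P(t)\le e^{-(1-\delta)\kappa(t-L)}.$$
As $\delta$ is arbitrary, Lemma \ref{compare} now gives 1). If $\kappa>0$, then $\tau$ is almost surely finite. By Lemma \ref{route}, $\Sigma_i$ is the last section crossed exactly when $p_\theta\in H_i$. Summing \eqref{step} over $t=0,L,2L,\dots$, and using that the total probability is $1$, gives 2).

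For 3), assume that $|\varphi|\le1$ and $\int\varphi\,d\mu=0$. By ergodicity there is $L'$ such that $\Phi=|\frac1{L'}\int_0^{L'}\varphi\circ\phi_0^s\,ds|$ satisfies $\int\Phi\,d\mu<\delta$. As above, Lemma \ref{limit} yields $L$ and a neighbourhood of $X_0$ in which
$$\int_t^{t+L}\EE[\Phi(p_s);\ \tau>s]\,ds\le2\delta LP(t)\qquad\text{for all }t.$$
Put $\bar t=\min\{t,1/\kappa\}$, which tends to infinity. Sum the last inequality over consecutive intervals, and use that $\phi^s$ is close to $\phi_0^s$ for $s\le L'$. This gives
$$\EE\Big|\int_0^{t\wedge\tau}\varphi(p_s)\,ds\Big|\le C\delta\bar t+2L'.$$
By 1), we have $t\wedge\tau\ge\sqrt\delta\,\bar t$ outside an event of probability $O(\sqrt\delta)$. This proves 3).

We now pass to $m$. The orbit of a point $p\in\cB$ either accumulates on a regular point of $\Lambda$ or converges to an equilibrium. In the second case it is tangent to the $z$-axis, since strong stable manifolds of equilibria miss $\cB$. In both cases there are $s\ge0$ and a direction $e$ such that all short segments parallel to $e$ near $\phi_0^sp$ are admissible and lie in $\cB$. By a partition of unity, we may assume that $m$ is supported in a small neighbourhood of $p$.

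As $X\to X_0$, the density $f_X$ of $\phi^s_*m$ converges uniformly to $f_{X_0}$. Let $f^-=(f_{X_0}-\eps)_+$. Let $f^+$ be $f_{X_0}$ plus $\eps$ times a fixed bump function which equals $1$ near $\supp f_{X_0}$. Convolve $f^\pm$ with the law of $lue$, where $u$ has law $\PP$. For small $l$, and for $X$ close to $X_0$, the two convolutions bound $f_X$ from below and from above. They are mixtures of measures $\xi_*\PP$ over a compact admissible family in $\cB$, with total masses $1+O(\eps)$. Since $\eps$ is arbitrary and $\kappa s\to0$, assertions 1)--3) hold for $m$. \qed

\subsection{Proof of Theorem \ref{explicit}}
We use the following facts. Both systems are symmetric under $(x,y,z)\mapsto(-x,-y,z)$. For each of them there is a parameter $(a_1,a_2)$ at which $\lambda_u=\lambda_s$ and both separatrices of the origin return to it along the leading stable direction, with separatrix value $A\in(0,2)$. The last condition means that the solution of the variational equation on bivectors which tends to the unit bivector of the $(\lambda_u,-\lambda_s)$-eigenplane as $t\to-\infty$ tends to $A$ times that bivector as $t\to+\infty$. Moreover, the splitting $\eps$ of the loops and $\nu=\lambda_s/\lambda_u$ can be varied independently. This is proved in \cite{CTZ}, with computer assistance, for the first system, and in \cite{OT} for the second.

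By \cite[Section 2]{OT}, the return map to a symmetric cross-section has the form
$$\bar x=\sgn(x)\big(-\eps+A|x|^\nu+\mathcal E_1\big),\qquad\bar y=\sgn(x)\big(y_++A'|x|^\nu+\mathcal E_2\big).$$
The coefficients are continuous in the parameters, the errors $\mathcal E_j$ and $\partial_y\mathcal E_j$ are $o(|x|^\nu)$, and $\partial_x\mathcal E_j=o(|x|^{\nu-1})$.

Fix $a_0\in(0,\frac1{10})$ with $A<2-a_0$. For fixed $\nu<1$ close to $1$, follow a path of parameters on which $a=A\eps^{\nu-1}$ runs from $2-a_0$ to $2+a_0$. On this path $\eps\to0$ uniformly as $\nu\to1$. Put $x=\eps u$. For $0<|u|\le\frac32$, as $\nu\to1$,
\begin{gather*}
\bar u=\sgn(u)(a|u|-1)+o(1),\qquad\partial_u\bar u\ge1.8,\\
\partial_y\bar u=o(1),\qquad\partial_y\bar y=o(1),\qquad\partial_u\bar y=o(\partial_u\bar u).
\end{gather*}
So the map preserves and expands a horizontal cone field, and its inverse does the same for a vertical one. Each branch has a saddle fixed point near $u=\pm1/(a-1)$, whose stable curve is nearly vertical and crosses the section. The separatrices arrive at $u=\mp1$. They lie between the two stable curves for $a=2-a_0$, and outside them for $a=2+a_0$. Let $X_0$ correspond to the last point of the path at which they lie on these curves. Beyond it, with symmetric choices of $\Sigma_i$ and $g_i$, we have $d_1=d_2>0$.

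For $X_0$, let $\mathcal R$ be the closed strip between the stable curves. Each half of $\mathcal R$ is mapped into $\mathcal R$ across its full width, and points outside $\mathcal R$ leave $\{|u|\le\frac32\}$. Let $\Lambda$ consist of the origin and the orbits near the loops which meet the section only in $\mathcal R$. It is compact, and it is the maximal invariant set in a small neighbourhood $\overline U$. Orbits from $\mathcal R$ converge to $\Lambda$, so c) holds. Extend each branch continuously to $u=0$. By the cone conditions, itineraries define a continuous map from the full shift on two symbols onto $\Lambda\cap\mathcal R$. A sequence whose forward shifts are dense gives an orbit as in b). The separatrices converge to the two periodic orbits, so d) holds. These are boundary orbits, because one branch of each unstable manifold leaves $\mathcal R$. Hence $k=2$.

It remains to check a). At the parameter with the loops, $A\ne0$ says that the invariant plane field along a loop which tends to the leading eigenplane in the past also does so in the future. It is thus transverse to the strong stable line field. This gives a continuous invariant splitting $E^s\oplus E^{cu}$ over the closure of the loops. The splitting is dominated and $E^s$ is contracted, since this holds at the origin, which carries the only invariant measure. These properties persist for nearby vector fields and nearby invariant sets, so they hold on $\Lambda$.

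The rate of area growth in $E^{cu}$ is $\lambda_u-\lambda_s>0$ at the origin. Every other ergodic measure on $\Lambda$ has a zero exponent along the flow, and a positive exponent because the return map expands the horizontal cones. Both belong to $E^{cu}$. So the rate of area growth is positive for every invariant measure, and by compactness the area in $E^{cu}$ is uniformly expanded. Theorem \ref{main} now applies, with $\gamma=1/\nu$ and $\kappa=(c_1+c_2)d^\gamma$. \qed

\end{document}
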